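\documentstyle[aps,pre]{revtex}
\begin{document}
\title{Cluster Persistence in Planar Soap Froths: Unbounded Exponents from Distant T1 Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Persistence decays faster in two-dimensional soap froths than in their standard models. We study a model in which the long-ranged displacements due to T1 processes carry the froth past the observer, and we prove bounds on the cluster persistence exponent at every volume fraction. The exponent is not universal. It grows without limit, as the square root of the logarithm of the range of mechanical equilibrium, with an amplitude that we obtain exactly for a Voronoi froth. For bubbles of bounded relative size, the single-bubble exponent exceeds 1 by an explicit amount.
\end{abstract}

Soap froths, polycrystals and Potts models all form cellular patterns that coarsen \cite{reviews}. Cells exchange neighbors ($T1$ processes) and vanish ($T2$ processes), and in two dimensions ($2d$) the mean cell area grows in proportion to time. The mechanics of these systems nevertheless differ. A Potts boundary responds only to its own curvature. A froth restores force balance quickly over many bubble diameters, so that one rearrangement shifts bubbles far away \cite{Herdtle,Cox}.

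Persistence \cite{BMS} is sensitive to such shifts because it is measured at points fixed in the laboratory. The fraction of points that have stayed within one bubble decays as $P_0\sim t^{-\theta(0)}$. Counting survivors gives $\theta(0)\ge1$, and simulations of cellular models were taken to indicate equality \cite{sims}, whereas experiment found a larger value \cite{Tam97}. Lee and Rutenberg \cite{Lee} extended the measure by coloring a random fraction $\phi$ of the bubbles green. The fraction of points that have always been green is the cluster persistence, $P_\phi\sim t^{-\theta(\phi)}$.

Tam, Rutenberg, Vollmayr-Lee and Szeto \cite{Tam} measured $\theta(\phi)$ over the whole range of $\phi$. They found $\theta(0)=1.30\pm0.01$ and a curve close to their mean-field estimate $\theta(0)(1-\phi)$. They traced the fast decay to bubble motion and proposed $T1$ processes as its cause, but left open whether the frequency or the speed of these processes matters. Froth exponents have been expected to be universal \cite{RV}, and we know of no later theory of the measured excess.

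Three ideas from other settings bear on the problem. Independent plastic events in a $2d$ solid produce a diffusivity that is logarithmic in the system size \cite{Caroli}, as can cell divisions in a tissue \cite{tissue}. A diffusing probe in a coarsening chain has an exponent that depends on its diffusivity \cite{mobile}. A Brownian particle among fixed or decaying traps survives by remaining in a large clearing \cite{DV,BdH}. To apply the last idea to a froth, we need estimates that allow the traps to move, grow and vanish in an unknown way.

In this paper we find that (i) for each $0<\phi<1$, $\theta(\phi)$ lies between two multiples of $[\ln(\xi/\ell)]^{1/2}$ at large $\xi/\ell$, where $\ell$ is the bubble size and $\xi$ the range of mechanical equilibrium; (ii) for a Poisson--Voronoi froth the amplitude is exact, and the mean-field factor $1-\phi$ is replaced by its square root; (iii) at fixed large $\xi/\ell$, $\theta(\phi)$ still vanishes linearly as $\phi\to1$, as conjectured in Ref.~\cite{Lee}; and (iv) if bubble areas are at most a fixed multiple of the mean, the bound $\theta(0)\ge1$ improves to $\theta(0)\ge1+\beta$ with an explicit $\beta>0$. These results are proved for a model, under assumptions stated below. The model is motivated by continuum mechanics; we do not derive it from the equations of motion of the films.

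We choose the unit of time so that the mean area is $\ell^2=t$. Bubbles then have density $1/t$ and vanish at a rate $1/t^2$ per unit area. On large scales we treat the froth as an incompressible Maxwell medium with shear modulus $G$ and viscosity $\eta\sim Gt$, finite because coarsening relaxes stress \cite{creep}. The plates exert a linear drag with coefficient $\zeta$ \cite{Kern}. A $T1$ process inserts a plastic strain $Q\,\delta({\bf x})$, where $Q$ is symmetric and traceless, with random axes and root-mean-square eigenvalue $qt$.

The stress $\sigma$ and strain $e$ obey $\dot\sigma/2G+\sigma/2\eta=\partial_t(e-Q\delta)$. Integrating across the event and its relaxation gives $\int\sigma\,dt=2\eta(e-Q\delta)$. Force balance for the total displacement ${\bf u}$, with time-integrated pressure $\Pi$, therefore reads
\begin{equation}
\eta\nabla^2{\bf u}-\nabla\Pi-\zeta{\bf u}=2\eta\,Q\cdot\nabla\delta({\bf x}),\qquad \nabla\cdot{\bf u}=0 .
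\end{equation}
The solution is ${\bf u}_{\bf k}=-2i(1-\hat{\bf k}\hat{\bf k})Q{\bf k}/(k^2+\xi^{-2})$, with $\xi^2=\eta/\zeta$. For $x\ll\xi$ this is the Eshelby field ${\bf x}\,({\bf x}\cdot Q{\bf x})/\pi x^4$ \cite{Eshelby}. Let the events be independent, with $\nu$ of them per $T2$ process. The mean-square displacement then grows at the rate $4D$, where
\begin{equation}
D=\frac{\nu q^2}{4}\int_{k<1/\ell}\frac{d^2k}{(2\pi)^2}\,\frac{2k^2}{(k^2+\xi^{-2})^2}
=\frac{\nu q^2}{4\pi}\ln\frac{\xi}{\ell}+O(1).
\label{D}
\end{equation}
This is the logarithm of Ref.~\cite{Caroli}, cut off here by drag. Both $G$ and $\zeta$ scale as $1/\ell$, so $\xi/\ell$ and $D$ are constant in time. In a chamber of width $L<\xi$, the cutoff is $L$ instead and $D$ drifts slowly.

For large $D$, all but $O(\ln D)$ of Eq.~(\ref{D}) comes from events at distances between $\Lambda\ell$ and $\xi/\Lambda$, with $\Lambda=D^3$. Their displacements arrive within a time $t/\Lambda^2$. Their mean-square strain per unit $\ln t$ involves the convergent integral $\int d^2x/x^4$ and is only $O(\Lambda^{-2})$. The same holds for the fourth cumulant of their displacement in units of $\ell$. These events thus translate the neighborhood of a point almost rigidly, with almost Gaussian statistics.

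{\em Our model takes this translation to be a Brownian motion of diffusivity $D$, independent of the froth seen in the co-moving frame.} The co-moving froth is statistically homogeneous, has density $1/t$, and creates no bubbles. Its dynamics is left unspecified. In that frame a laboratory point is a Brownian probe $X(t)$ with $X(t_0)=0$. Each bubble is independently green with probability $\phi$, and otherwise red. If the probe has visited $K(t)$ distinct bubbles, then, as for the Potts chain \cite{DHP},
\begin{equation}
P_\phi(t)=\langle\phi^{K(t)}\rangle ,\qquad P_0(t)={\rm Prob}[K(t)=1].
\label{gen}
\end{equation}
We do not need $-\ln P_\phi/\ln t$ to converge. Each bound on $\theta$ below holds for both its lower and upper limits.

We make two assumptions about the co-moving froth. The first is that bubbles do not wander far. Let $\rho$ be the radius of the smallest disc containing every point that a bubble has covered up to time $s$. We assume
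\begin{equation}
\langle\rho^2\rangle\le cs,\qquad c=o(\sqrt D),
\label{local}
\end{equation}
both among the bubbles that vanish at $s$ and among those alive at $s$. This leaves room for the $O(\ln D)$ contribution of the remaining events.

The second is that keeping an area green has an extensive cost. Divide time into blocks $t_k\le s<t_{k+1}$, with $t_k=(1+\epsilon)^kt_0$. During block $k$, cover the plane with a grid of squares of side $m\sqrt{t_k}$, so that about $\epsilon m^2$ bubbles vanish per square. Call a square {\em clear} when its red area is less than $t_k/m^2$. In each of finitely many blocks choose a time $s_k$ and $n_k$ squares, and put ${\cal N}_0=\epsilon m^2\sum_kn_k$. Let $f(\phi)$ be the supremum of the numbers $f'$ for which
\begin{equation}
{\rm Prob}[\,\mbox{all chosen squares are clear at their times}\,]\le e^{-f'{\cal N}_0}
\label{cost}
\end{equation}
holds for every such choice, once $\epsilon$ is small enough and $m$ is then large enough, uniformly in $D$. We assume $f(\phi)>0$.

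This follows if the $T2$ processes have ordinary large deviations. Count the bubbles that lie inside a chosen square at $s_k$, have area at least $t_k/m^2$, and vanish in block $k+1$. They are all distinct, and all must be green for the squares to be clear. Suppose that their total number falls below $(1-\delta){\cal N}_0$ with probability at most $e^{-I(\delta){\cal N}_0}$, where $I(\delta)>0$ for each $0<\delta<1$. The left side of Eq.~(\ref{cost}) is then at most $e^{-I{\cal N}_0}+\phi^{(1-\delta){\cal N}_0}$, so $f\ge\min\{I(\delta),(1-\delta)\ln(1/\phi)\}$.

Our main result is that, at fixed $0<\phi<1$ and as $D\to\infty$,
\begin{equation}
[1-o(1)]\,2j_0\sqrt{\pi Df(\phi)}\;\le\;\theta(\phi)\;\le\;[1+o(1)]\,2j_0\sqrt{\pi D\ln(1/\phi)},
\label{main}
\end{equation}
where $j_0\simeq2.405$ is the first zero of the Bessel function $J_0$. Under the large-deviation condition just given, the ratio of the two amplitudes tends to 1 as $\phi\to1$. If large deficits of $T2$ processes never occur ($I=\infty$), they coincide for every $\phi$.

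To prove the upper bound, we confine the probe to the disc of radius $r\sqrt s$ and require every bubble that meets this disc to be green. The two events are independent. In the variables ${\bf y}=X/\sqrt s$ and $\ln s$, the probe has generator $D\nabla^2-\frac12{\bf y}\cdot\nabla$. Its radial eigenfunctions are the Kummer functions $M(-\beta,1,y^2/4D)$. The confinement probability therefore decays as $t^{-\beta(w)}$ \cite{cage}, where $w=r^2/4D$ and $\beta(w)>0$ is the smallest root of
\begin{equation}
M(-\beta,1,w)=0 .
\label{kummer}
\end{equation}
Extracting a factor $e^{y^2/8D}$ turns minus the generator into $-D\nabla^2+y^2/16D-1/2$, whence
\begin{equation}
\frac{j_0^2}{4w}-\frac12\;\le\;\beta(w)\;\le\;\frac{j_0^2}{4w}-\frac12+\frac w4 .
\label{beta}
\end{equation}

Let $K_r$ be the number of bubbles that have met the disc by time $t$. A bubble vanishing at $T\le t$ can have done so only if the center of its covering disc lies within $r\sqrt T+\rho$ of the origin. Homogeneity and Eq.~(\ref{local}) bound the mean number of such bubbles by $\pi(r+\sqrt c)^2\,T\,dT/T^2$. Adding the bubbles still alive at $t$ gives
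\begin{equation}
\langle K_r\rangle\le\pi(r+\sqrt c)^2\,[1+\ln(t/t_0)].
\label{count}
\end{equation}
By Jensen's inequality they are all green with probability at least $\phi^{\langle K_r\rangle}$. Hence
\begin{equation}
\theta(\phi)\le\beta(r^2/4D)+\pi(r+\sqrt c)^2\ln(1/\phi).
\label{upper}
\end{equation}
The choice $r^4=j_0^2D/[\pi\ln(1/\phi)]$ gives the right side of Eq.~(\ref{main}).

For the lower bound we must show that no other strategy does better, however the bubbles move. We do this in four steps, coarse-graining the red set in the spirit of Ref.~\cite{Sznitman}. Fix $0<f'<f(\phi)$ and a small $\epsilon$ for which Eq.~(\ref{cost}) holds, and let $D\to\infty$ with $m=D^{1/36}$. Consider the first $J$ blocks. All $o(1)$ terms below are uniform in $J\ge1$. Within block $k$ we measure lengths in units of $\sqrt{t_k}$ and times in units of $t_k$, so the block lasts $\epsilon$ and its squares have side $m$. Its {\em box} is a square union of grid squares, centered on the origin, with half-width between $D^2$ and $2D^2$. The box contains $B\le16D^4$ squares.

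First, the probe seldom leaves the boxes. Let $z_k$ be its largest displacement during block $k$. The $z_k$ are independent, and $\langle e^{z_k/\sqrt D}\rangle$ is at most an absolute constant $C$. The distance from the origin in block $k$ is at most $\sum_{j\le k}(1+\epsilon)^{-(k-j)/2}z_j$, and the sum of these bounds over $k$ is at most $(4/\epsilon)\sum_jz_j$. Leaving the box in more than $\epsilon J$ blocks therefore requires $\sum_jz_j\ge\epsilon^2JD^2/4$. By Markov's inequality this has probability at most
\begin{equation}
C^J\exp(-\epsilon^2JD^{3/2}/4).
\label{escape}
\end{equation}

Second, fix the history of the froth and its colors. Let $W_k$ be the supremum, over starting points, of the probability of staying in the box and avoiding red bubbles throughout block $k$. We only increase it by letting the probe diffuse freely for a time $1/D$, and afterwards killing it at the finite rate $2D/m^2$ on the red set. Let $\lambda(s)$ be the lowest Dirichlet eigenvalue in the box of $-\nabla^2+(2/m^2)1_{\rm red}$ at time $s$. After the free interval the probe density $p$ has $L^2$ norm $\|p\|=(8\pi)^{-1/2}<1$. From then on the diffusion equation gives $d\|p\|/ds\le-D\lambda(s)\|p\|$, whatever the motion of the red set. The box has area at most $16D^4$, so the Cauchy--Schwarz and Jensen inequalities give
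\begin{equation}
W_k\le4D^2\exp\Big[-D\!\int\!\lambda(s)\,ds\Big]\le4D^2\int\frac{ds_k}{\epsilon'}\,e^{-\epsilon'D\lambda(s_k)},
\label{W}
\end{equation}
where the integrals run over the last $\epsilon'=\epsilon-1/D$ of the block.

Third, if the clear squares in the box have total area $S$ at a given time, then
\begin{equation}
\lambda\ge\min\{D^{-1/3},\,[1-o(1)]\,\pi j_0^2/S\}.
\label{eig}
\end{equation}
To see this, take a square that is not clear and a function $\psi$ with mean $\bar\psi$ on it. Poincar\'e's inequality for the square is $\int(\psi-\bar\psi)^2\le(m/\pi)^2\int|\nabla\psi|^2$. The red part has area at least $m^{-2}$, so $\bar\psi^2/m^2\le2\int1_{\rm red}\psi^2+2\int(\psi-\bar\psi)^2$. Since $\int\psi^2=m^2\bar\psi^2+\int(\psi-\bar\psi)^2$, on this square
\begin{equation}
\int\psi^2\le m^6\int\Big[|\nabla\psi|^2+\frac2{m^2}1_{\rm red}\,\psi^2\Big].
\label{poinc}
\end{equation}

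Now suppose $\lambda<D^{-1/3}$, and let $\psi\ge0$ be the normalized ground state. By Eq.~(\ref{poinc}), the weight of $\psi^2$ outside the clear squares is at most $m^6\lambda\le\kappa\equiv D^{-1/6}$. Put $h^2=\lambda\sqrt\kappa$ and $\chi=\max(\psi-h,0)$. The set where $\chi>0$ has area $A\le S+\kappa/h^2=S+\sqrt\kappa/\lambda$. Restricting to the clear squares gives $\|\chi\|\ge\sqrt{1-\kappa}-h\sqrt S$, and also $\int|\nabla\chi|^2\le\lambda$. The Faber--Krahn inequality, $A\int|\nabla\chi|^2\ge\pi j_0^2\|\chi\|^2$, then yields
\begin{equation}
\sqrt{\lambda S+\sqrt\kappa}\;\ge\;\sqrt\pi\,j_0\Big[\sqrt{1-\kappa}-\kappa^{1/4}\sqrt{\lambda S}\,\Big].
\end{equation}
As $\kappa\to0$ this forces $\lambda S\ge[1-o(1)]\pi j_0^2$, which proves Eq.~(\ref{eig}).

Fourth, we average over the froth and its colors. Fix a set ${\cal J}$ of blocks and their times $s_k$. There are at most $B^{n_k}$ ways to choose $n_k$ squares in a box, and $\ln B\ll\epsilon m^2$. By Eq.~(\ref{cost}), the clear areas take prescribed values $S_k=n_km^2$ with probability at most $\prod_{k\in{\cal J}}\exp\{-[1-o(1)]\epsilon f'S_k\}$. For large $D$ and every $S$,
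\begin{equation}
\min\{D^{2/3},\,\pi j_0^2D/S\}+f'S\ge2j_0\sqrt{\pi Df'} .
\end{equation}
We insert Eq.~(\ref{eig}) into Eq.~(\ref{W}), sum over the $B+1$ values of each $n_k$, and average over the $s_k$:
\begin{equation}
\Big\langle\prod_{k\in{\cal J}}W_k\Big\rangle\le\Big(4D^2(B+1)\,e^{-[1-o(1)]\,2\epsilon j_0\sqrt{\pi Df'}}\Big)^{|{\cal J}|}.
\end{equation}

By the Markov property of the probe, the left side bounds the probability of persisting while staying in the boxes of ${\cal J}$. Outside the event of Eq.~(\ref{escape}), the probe stays in the boxes of some set with $|{\cal J}|\ge(1-\epsilon)J$, and there are at most $2^J$ such sets. Powers of $D$ are negligible against $e^{\epsilon\sqrt D}$, and $\epsilon J\ge\ln(t_J/t_0)$. Therefore
\begin{equation}
P_\phi(t_J)\le(t_J/t_0)^{-(1-\epsilon)[1-o(1)]\,2j_0\sqrt{\pi Df'}} .
\label{finite}
\end{equation}
Since $P_\phi$ decreases with $t$, letting $\epsilon\to0$ and $f'\to f$ completes the proof of Eq.~(\ref{main}). Equation~(\ref{finite}) also shows that $P_\phi(t)\to0$ as $D\to\infty$ at any fixed $t>t_0$. In the limit of an unbounded froth without drag, the model has no persistence at all.

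A Poisson--Voronoi froth shows that the assumptions can be met, and for it the amplitude can be found exactly. Scatter seeds $({\bf x},T)$ as a Poisson process of intensity $d^2x\,dT/T^2$. Remove each seed at its time $T$, and assign every point to the nearest remaining seed. For $D=0$ the seed nearest the probe is removed at rate $1/t$ and is always succeeded by a new one. Thus $K-1$ is Poisson with mean $\ln(t/t_0)$, and $\theta(\phi)=1-\phi$: the mean-field law of Ref.~\cite{Tam} is exact. For $D\to\infty$ we find instead
\begin{equation}
\theta(\phi)\simeq2j_0\sqrt{\pi D(1-\phi)}\simeq j_0\,q\,\big[\nu\,(1-\phi)\ln(\xi/\ell)\big]^{1/2},
\label{voronoi}
\end{equation}
where the second form uses Eq.~(\ref{D}).

For the upper half of Eq.~(\ref{voronoi}), fix the green seeds. The disc of radius $r\sqrt s$ stays green unless some red seed, added alone to the green ones, would own part of it at some time. The number of such red seeds is Poisson. The cell of an added seed only grows, and by scaling it obeys Eq.~(\ref{local}) with $c$ a constant times $1/\phi$. The Poisson mean, averaged over the green seeds, is therefore at most $1-\phi$ times the right side of Eq.~(\ref{count}). Jensen's inequality now gives Eq.~(\ref{upper}) with $1-\phi$ in place of $\ln(1/\phi)$, and we optimize $r$ as before.

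For the lower half we show that $f(\phi)\ge1-\phi$, again in block units. Let $g_k$ count the green seeds that are alive at $t_k$ and lie in the chosen squares of block $k$. The part of these squares farther than $2/m$ from their edges and from those seeds has area at least $n_k(m^2-8)-4\pi g_k/m^2$. A living red seed in that part makes a disc of radius $1/m$ red, so its square is not clear. The red seeds removed in block $k+1$ have density $(1-\phi)\epsilon/(1+\epsilon)^2$. They are independent of the green seeds and of the red seeds removed in other blocks. The left side of Eq.~(\ref{cost}) is thus at most
\begin{equation}
\exp\Big[-(1-\phi)\frac{1-8/m^2}{(1+\epsilon)^2}\,{\cal N}_0\Big]\,\big\langle e^{\alpha\sum_kg_k}\big\rangle,\qquad\alpha=4\pi\epsilon/m^2 .
\label{vcost}
\end{equation}

In the original units, the logarithm of the last factor is $\phi\int d^2x\,dT\,T^{-2}(e^{\alpha n}-1)$, where $n({\bf x},T)$ is the number of blocks in which the seed is counted. At most $\ln(T/t_k)/\ln(1+\epsilon)$ of these blocks follow block $k$. For large $m$, the geometric sum for $e^{\alpha n}-1$ therefore gives $e^{\alpha n}-1\le(e^\alpha-1)\sum_k(T/t_k)^{1/2}$, summed over the blocks that count the seed. Since $\int_{t_k}^\infty T^{-2}(T/t_k)^{1/2}dT=2/t_k$, the logarithm is at most $2(e^\alpha-1)m^2\sum_kn_k=O({\cal N}_0/m^2)$. Letting $m\to\infty$ and then $\epsilon\to0$ in Eq.~(\ref{vcost}) gives $f\ge1-\phi$, and Eq.~(\ref{voronoi}) follows.

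The square root in $1-\phi$ applies when $D\to\infty$ is taken first. At fixed $D$, the decay exponent of any froth obeying our assumptions remains linear near $\phi=1$. Repeat the count leading to Eq.~(\ref{count}) with the radius $\max_{s'\le s}|X(s')|$, whose mean square is at most $16Ds$ by Doob's inequality. This bounds $\langle K\rangle$, and $P_\phi\ge\phi^{\langle K\rangle}$ gives
\begin{equation}
\theta(\phi)\le\pi(4\sqrt D+\sqrt c)^2\ln(1/\phi).
\end{equation}
Conversely, for $\phi\ge1/2$, Jensen's inequality in Eq.~(\ref{gen}) gives $P_\phi\le(P_{1/2})^{\log_2(1/\phi)}$. For large $D$ the exponent at $\phi=1/2$ is positive by Eq.~(\ref{main}). Near $\phi=1$, $\theta(\phi)$ therefore lies between two positive multiples of $1-\phi$.

Single bubbles inherit the divergence, since $P_0\le P_\phi/\phi$. They also obey a bound that holds at every $D>0$. In place of Eqs.~(\ref{local}) and (\ref{cost}), suppose only that no bubble has area greater than $b$ times the mean. Then
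\begin{equation}
\theta(0)\;\ge\;1+\beta\Big(\frac b{4\pi D}\Big)\;>\;1,
\label{single}
\end{equation}
with $\beta$ given by Eq.~(\ref{kummer}).

Indeed, $P_0$ is the survivor density $1/t$ times the mean persistent area of a survivor. For a bubble occupying the region $C(s)$, that area is $\int d^2x\,{\rm Prob}[{\bf x}+X(s)\in C(s)\mbox{ for all }t_0\le s\le t]$. Imposing the condition at only finitely many times increases this quantity and turns it into an integral of indicator functions and Gaussian propagators. The Brascamp--Lieb--Luttinger inequality \cite{BLL} states that an integral of a product of non-negative functions of linear combinations of the variables cannot decrease when each function is replaced by its symmetric decreasing rearrangement. The propagators are unchanged, and each $C(s)$ becomes a centered disc of area at most $bs$. On refining the times, the persistent area is at most that of the disc of radius $\sqrt{bs/\pi}$, which decays as $t^{-\beta(b/4\pi D)}$. This proves Eq.~(\ref{single}).

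It remains to ask whether the mechanism is strong enough to matter in the laboratory. What follows is only an order-of-magnitude estimate. A $T1$ process in a honeycomb of spacing $d$ is a slip of $d$ over a length $d$, so that $qt=d^2/2$ and $q^2=1/3$. With $\nu\approx3/2$ \cite{Herdtle,Tam}, Eq.~(\ref{D}) gives $D\approx\ln(\xi/\ell)/8\pi$. The froth of Ref.~\cite{Tam} coarsened from $N=2000$ to $200$ bubbles, and a cutoff $L/\ell\approx\sqrt N$ gives $D\approx0.11$--$0.15$. The series for $M$ shows that $\beta=0.3$ at $w\approx2.1$. Equation~(\ref{single}) would thus reach the measured $1.3$ for survivors of three to four times the mean area.

The effect is therefore of the right size, but we have not calculated the value $1.30$. The experiment lies far from the large-$D$ regime, so its nearly linear $\theta(\phi)$ does not conflict with Eq.~(\ref{voronoi}). The accessible prediction is a slow growth of the exponents with chamber size. Since $\beta(1)=1$, the same estimate raises the bound on $\theta(0)$ to about 2 for $N\sim10^6$, provided that drag does not screen the displacements first.

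The model also separates the frequency of $T1$ processes from their speed. The frequency $\nu$ multiplies $D$. The speed enters through the logarithm, because $(\xi/\ell)^2\sim t/\tau$, where $\tau=\zeta\ell^2/G$ is the duration of a drag-limited rearrangement. In a Potts model $\tau\sim t$, so the logarithm is absent even if $T1$ processes are as frequent as in a froth.

In summary, for a coarsening froth translated by its distant $T1$ processes we have bounded the cluster persistence exponent from both sides at every volume fraction $0<\phi<1$. The exponent grows as $[\ln(\xi/\ell)]^{1/2}$, with the exact amplitude of Eq.~(\ref{voronoi}) for Voronoi cells. For bounded relative areas, any nonzero diffusivity excludes $\theta(0)=1$. To the extent that the model describes real froths, their measured exponents depend on the chamber and the drag as well as on the coarsening dynamics.

Two tests suggest themselves. Subtracting the large-scale displacement from successive images, much as is done for $2d$ glasses \cite{glass}, should lower the exponents and remove their size dependence. In bulk froths the displacement of a $T1$ process falls as $1/x^2$ and the integral for $D$ converges. There this mechanism should produce no growth of the exponents with sample size.

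\end{document}
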